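\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate]{leftmargin=*,itemsep=4pt}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\EE}{\mathbb E}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\LG}{\mathrm{LG}}

\title{Strict balancing of tautological intersection numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find all cases of equality in the three balancing inequalities of Liu and
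Xu, for arbitrary psi, kappa, and lambda insertions. Apart from the trivial
cases, there is a single family, in genus one. For psi and kappa insertions we
also improve the inequalities by explicit, asymptotically optimal factors.
Along the way we determine which Schur classes of the Hodge bundle vanish on
the moduli space of stable curves.
\end{abstract}

\tableofcontents

\section{The problem, conventions, and main theorems}
\label{sec:statement}

We work over $\CC$, with rational intersection theory on stacks. Let
$2g-2+n>0$, $X=\Mbar_{g,n}$ and $D=3g-3+n$. The cotangent classes are
$\psi_i$, the logarithmic kappa classes of \cite{AC} are $\kappa_a$, and
$\lambda_b=c_b(\EE)$ for the Hodge bundle $\EE$. Put
\[
 P_\psi=\prod_{i=3}^n\psi_i^{d_i}\prod_{j=1}^m\kappa_{a_j}
        \prod_{t=1}^k\lambda_{b_t},\qquad
 P=\prod_{i=1}^n\psi_i^{d_i}\prod_{j=1}^m\kappa_{a_j}
        \prod_{t=1}^k\lambda_{b_t}.
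\]
Since $\kappa_0=2g-2+n$ and $\lambda_0=1$ are positive scalars, we assume
$a_j,b_t\ge1$ in these fixed products. The exponents $d_i$ may be zero.
Every integrand below has top degree.

Liu and Xu \cite[Theorem 1.1]{LX26} and Hashemi \cite[Corollary D]{Hashemi}
proved the following inequalities for $0\le p<q$, as conjectured in
\cite{LX07}:
\begin{align}
 \int_X\psi_1^p\psi_2^qP_\psi
   &\le\int_X\psi_1^{p+1}\psi_2^{q-1}P_\psi\qquad(n\ge2),\label{eq:psi}\\
 \int_X\kappa_p\kappa_qP
   &\le\int_X\kappa_{p+1}\kappa_{q-1}P,\label{eq:kappa}\\
 \int_X\lambda_p\lambda_qP
   &\le\int_X\lambda_{p+1}\lambda_{q-1}P.\label{eq:lambda}
\end{align}
There are two trivial sources of equality. One is $q=p+1$. The other is the
vanishing of the right side, which forces the vanishing of the left. Call a
monomial \emph{admissible} if its positive Hodge indices are at most $g$, at
most one of them equals $g$, and, when $g\ge2$, their sum is at most $3g-3$.
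A monomial has positive integral exactly when it is admissible, and otherwise
it vanishes \cite[Theorem B]{Hashemi}.

Our main result settles all remaining cases. It is proved in
Section~\ref{sec:proof}.

\begin{theorem}\label{thm:main}
Let $p\ge0$ and $q\ge p+2$, and suppose that the monomial on the right side
of the inequality under consideration is admissible.
\begin{enumerate}[label=\textup{(\roman*)}]
\item Equality holds in \eqref{eq:psi} if and only if
\[
  g=1,\qquad (p,q)=(0,2),\qquad P_\psi=\psi_3\cdots\psi_n .
\]
\item Inequality \eqref{eq:kappa} is strict.
\item Inequality \eqref{eq:lambda} is strict.
\end{enumerate}
\end{theorem}

The second theorem measures the gain. Its factors depend only on $p$ and $q$.

\begin{theorem}\label{thm:factor}
Let $p\ge0$ and $q\ge p+2$, and suppose that $\prod_t\lambda_{b_t}$ is
either empty or the single class $\lambda_g$. Then
\begin{align}
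 \int_X\psi_1^p\psi_2^qP_\psi
  &\le\frac{2p+3}{2q-1}\int_X\psi_1^{p+1}\psi_2^{q-1}P_\psi,
  \label{eq:psi-factor}\\
 \int_X\kappa_p\kappa_qP
  &<\frac{2p+5}{2q+1}\int_X\kappa_{p+1}\kappa_{q-1}P.
  \label{eq:kappa-factor}
\end{align}
Equality holds in \eqref{eq:psi-factor} exactly when $p=0$, $q=3g-1$ and
$P_\psi=\psi_3\cdots\psi_n$. For no pair $(p,q)$ can the two factors be
lowered below $(2p+3)/(2q+1)$ and $(2p+5)/(2q+3)$, respectively.
\end{theorem}

Thus both factors are optimal up to a multiple $1+O(1/q)$, uniformly in $p$.
We do not prove Theorem~\ref{thm:factor} for general Hodge insertions.

The two sides of \eqref{eq:lambda} differ by a Schur class
$s_\mu=\det(\lambda_{\mu_i+j-i})$ times $P$. The argument for part (iii)
decides the vanishing of every Schur class.

\begin{theorem}\label{thm:schur}
Let $g\ge2$, let $\mu$ be a partition, and let $P_0$ be a monomial in psi and
kappa classes of degree $D-|\mu|$. Then $\int_Xs_\mu P_0>0$ if
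\[
  \mu\subset(g,g-1,\ldots,1)\qquad\text{and}\qquad|\mu|\le3g-3.
\]
In all other cases $s_\mu=0$ on $X$.
\end{theorem}

Schmitt \cite{Schmitt} first proved \eqref{eq:psi} for pure psi integrals.
The closest earlier result on strictness is due to Hashemi
\cite[Theorem C and Corollary D]{Hashemi}: \eqref{eq:psi} and
\eqref{eq:kappa} are strict for $q\ge p+2$ if there are no Hodge insertions
and either $g\ne1$ or $n=1$. Huang, Liu, Xu and Zhi
\cite[Corollary 3.2]{HLXZ} found the equality cases for a different family,
the integrals against Norbury's class $\Theta_{g,n}$. There the Hodge degree
is at most $g-1$.

For $g\ge2$ we follow Hashemi's plan of turning an equality into a relation
between psi classes and boundary divisors. He uses Hu's theorem \cite{Hu} on
products of nef divisors. We use instead a replacement lemma that allows a
fixed product of Schur classes, together with a maximal rank statement for
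quadrics on canonical curves. Theorem~\ref{thm:factor}, which also covers
$g\le1$, comes from a cancellation in the Virasoro constraints.

\section{Schur classes and the positivity theorems}
\label{sec:positivity}

\subsection{The Lagrangian Grassmannian}

In our convention $s_{(b)}=\lambda_b$, multiplication by $\lambda_b$ adds
horizontal strips of size $b$, and
\begin{equation}\label{eq:two-row}
  s_{(q-1,p+1)}=\lambda_{p+1}\lambda_{q-1}-\lambda_p\lambda_q
  \qquad(q\ge p+2).
\end{equation}
A \emph{Hodge weight} is a product of Schur classes, possibly empty.

Let $\LG$ be the variety of Lagrangian subspaces of $\CC^{2g}$. Its
tautological subbundle is $S$, and its quotient bundle is isomorphic to
$S^\vee$. Setting $\lambda_b=c_b(S^\vee)$ identifies $H^*(\LG;\QQ)$ with the
graded ring $\mathcal R_g$ generated by $\lambda_1,\ldots,\lambda_g$ subject
to
\[
  (1+\lambda_1+\cdots+\lambda_g)(1-\lambda_1+\cdots+(-1)^g\lambda_g)=1;
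\]
see \cite{vdG}. The same relation holds on $X$ \cite{Mumford83}, so a
polynomial that is zero in $\mathcal R_g$ is zero on $X$.

On the ordinary Grassmannian $\mathrm{Gr}(g,2g)$, the Schur class $s_\mu$ of
the quotient bundle is zero unless $\mu$ fits in a $g\times g$ square. In that
case it is the class of
\begin{equation}\label{eq:schubert}
  \{W:\dim(W\cap F_{g+i-\mu_i})\ge i\text{ for }1\le i\le g\},
\end{equation}
where $F_\bullet$ is a complete flag. By Kleiman transversality and the
Littlewood--Richardson rule, every Hodge weight is therefore effective or
zero on $\LG$. In particular, Hodge weights cannot cancel in a sum with
positive coefficients.

The next lemma is standard Schubert calculus. Write
$\rho_g=(g,g-1,\ldots,1)$.

\begin{lemma}[The staircase criterion]\label{lem:staircase}
The class $s_\mu$ is nonzero in $\mathcal R_g$ if and only if
$\mu\subset\rho_g$.
\end{lemma}

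\begin{proof}
Suppose that $\mu$ fits in the square and $\mu_i\ge g+2-i$ for some $i$. Then
\eqref{eq:schubert} requires $\dim(W\cap F_{2i-2})\ge i$. A general
$F_{2i-2}$ is symplectic and has no isotropic subspace of dimension $i$.
Hence $s_\mu=0$ on $\LG$.

Expansion along the first row gives $s_{\rho_g}=\lambda_gs_{\rho_{g-1}}$.
The class $\lambda_g$ is represented by the Lagrangians containing a fixed
nonzero vector. They form the Lagrangian Grassmannian of $\CC^{2g-2}$, on
which $S$ is an extension of the tautological bundle by a trivial line. So
$s_{\rho_g}\ne0$ by induction. If $\mu\subset\rho_g$, then $s_{\rho_g}$
occurs in $s_\mu\lambda_1^{|\rho_g|-|\mu|}$, and $s_\mu\ne0$.
\end{proof}

For $g\ge2$, call a Hodge weight \emph{good} if it is nonzero in
$\mathcal R_g$ and has degree at most $3g-3$.

\begin{lemma}\label{lem:pieri}
Let $g\ge2$ and $a\ge b\ge1$. If
$\lambda_a\lambda_b\prod_t\lambda_{b_t}$ is admissible, then
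$s_{(a,b)}\prod_t\lambda_{b_t}$ is good. Every admissible monomial in lambda
classes is good.
\end{lemma}

\begin{proof}
Order the indices so that $b_1\ge\cdots\ge b_k$. Put $u=g-a$ and $v=g-1-b$.
Then $0\le u\le g-1$, $0\le v\le g-2$, and
\[
  \sum_tb_t\le T:=g-2+u+v .
\]
The lengths $r_1,\ldots,r_g$ of the columns of the skew diagram
$\rho_g/(a,b)$ are, in some order, $1,2,\ldots,g-2,u,v$. By the Gale--Ryser
theorem \cite{Gale}, there is a zero-one matrix with row sums $b_t$ and column
sums at most $r_j$, provided that
\[
  b_1+\cdots+b_l\le C_l:=\sum_j\min(r_j,l)\qquad(1\le l\le k).
\]
With $x_+=\max(x,0)$, we have
\[
  C_l-T=\sum_{i=2}^l(g-1-i)_+-(u-l)_+-(v-l)_+ .
\]
This is nonnegative if $l\ge3$, or if $l=2$ and $\min(u,v)\le2$. It is also
nonnegative if $l=1$ and $v=0$, since then $u\le1$. If $l=2$ and $u,v\ge3$,
then $C_2=2g-1\ge b_1+b_2$. If $l=1$ and $v\ge1$, then
$C_1=g-1+\min(u,1)\ge b_1$, because $u=0$ means $a=g$. So the matrix exists.

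Add its rows, one at a time, to the vector of column lengths of $(a,b)$.
The decreasing rearrangements of the resulting vectors are the column
lengths of a chain of partitions. Rearrangement preserves coordinatewise
inequalities. Hence consecutive partitions differ by horizontal strips of
sizes $b_t$, and the last one lies in $\rho_g$. Pieri's rule and
Lemma~\ref{lem:staircase} give the first assertion.

For monomials with at least two factors, the second assertion follows because
$s_{(a,b)}$ occurs in $\lambda_a\lambda_b$. For the others it is
Lemma~\ref{lem:staircase}.
\end{proof}

\subsection{Numerical positivity and the Hodge index property}

Let $Y=\Mbar_{g,N}$, and let $N^1(Y)$ be its space of real divisor classes
modulo numerical equivalence. A \emph{nef product} is a Hodge weight times a
product of nef rational divisor classes. The psi classes and the bundle $\EE$
are nef; see \cite[Section 4]{LX26}.

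We quote the following from \cite[Remark 5.4 and Theorem 7.4]{RT}, with the
numbering of arXiv:2106.11285v1.

\begin{theorem}[Ross--Toma]\label{thm:RT}
Let $Z\subset Y$ be irreducible and closed, and let $\Gamma$ be a nef product.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\deg\Gamma=\dim Z$, then $\int_Z\Gamma\ge0$.
\item If $\deg\Gamma=\dim Z-2$, then the form
$(\alpha,\beta)\mapsto\int_Z\alpha\beta\Gamma$ on $N^1(Y)$ has at most one
positive eigenvalue.
\end{enumerate}
\end{theorem}

Ross and Toma state this for products of Schur classes of nef bundles on a
smooth projective variety. To obtain the form above, pull back to a smooth
projective variety that is generically finite over $Z$, as in
\cite[Section 6]{LX26}. All integrals are multiplied by one positive number.

We also need a familiar fact from linear algebra.

\begin{lemma}\label{lem:linear}
Let $Q$ be a real symmetric form with at most one positive eigenvalue. Suppose
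that $Q(L,L)\ge0$ and that $L$ is not in the radical of $Q$. Then $Q$ is
negative semidefinite on $L^\perp$. If $Q(L,L)>0$, every isotropic vector of
$L^\perp$ is in the radical.
\end{lemma}

\begin{proof}
If $Q(L,L)>0$, then $Q\le0$ on $L^\perp$ by the hypothesis on eigenvalues. An
isotropic vector of a semidefinite space is orthogonal to that whole space,
which gives the last assertion. If $Q(L,L)=0$ and some $\alpha\in L^\perp$ had
positive square, this assertion, applied to $\alpha$, would put $L$ in the
radical.
\end{proof}

\section{The replacement lemma}
\label{sec:replacement}

The next lemma changes one factor of a nef product while keeping track of a
vector in the radical. The idea of correcting that vector by null divisors
comes from the local Alexandrov--Fenchel inequality of Shenfeld and van Handel
\cite{SvH} and its algebraic version by Hu and Xiao \cite{HX}. We give a proof
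that uses only Theorem~\ref{thm:RT}, so that a Hodge weight may be present.

\begin{lemma}\label{lem:replace}
Let $\Gamma$ be a nef product of degree $\dim Y-3$, and put
$T(x,y,z)=\int_Yxyz\,\Gamma$. Let $L,H$ be nef rational classes with
$T(L,L,H)>0$, and let $\alpha\in N^1(Y)$ satisfy $T(\alpha,L,\cdot)=0$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $L-H$ is nef and $T(L,L,L-H)>0$, then $T(\alpha,H,\cdot)=0$.
\item Suppose $L=H+\sum_re_rE_r$, with prime divisors $E_r$ and $e_r>0$.
Let $J$ be the set of $r$ with $T(E_r,L,\cdot)=0$. Then
$T(\alpha',H,\cdot)=0$ for some $\alpha'=\alpha+\sum_{r\in J}x_rE_r$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $Q_z=T(\cdot,\cdot,z)$. This form has at most one positive eigenvalue
when $z$ is a nef rational class or a prime divisor.

(a) By Lemma~\ref{lem:linear}, both $Q_H(\alpha,\alpha)$ and
$Q_{L-H}(\alpha,\alpha)$ are nonpositive. Their sum is
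$T(\alpha,\alpha,L)=0$. So both vanish, and the same lemma puts $\alpha$ in
the radical of $Q_H$.

(b) Choose an ample rational class $M$ with $M-H$ nef. Then $Q_M(L,L)>0$. The
classes $\alpha$ and $E_r$, $r\in J$, lie in the $Q_M$-orthogonal complement
of $L$, where $Q_M$ is semidefinite. Orthogonal projection, taken modulo the
radical, gives $\alpha'=\alpha+\sum_{r\in J}x_rE_r$ with
\[
  T(\alpha',E_r,M)=0\qquad(r\in J).
\]
By the definition of $J$ we still have $T(\alpha',L,\cdot)=0$.

We claim that $Q_{E_r}(\alpha',\alpha')\le0$ for every $r$. For $r\notin J$,
apply Lemma~\ref{lem:linear} to $Q_{E_r}$ and $L$. For $r\in J$ with
$Q_{E_r}(M,M)>0$, apply it to $Q_{E_r}$ and $M$. Suppose finally that
$Q_{E_r}(M,M)=0$. For ample rational $A,B$, choose $c$ with $cM-A$ and $cM-B$
nef. Then $0\le Q_{E_r}(A,B)\le c^2Q_{E_r}(M,M)=0$, so $Q_{E_r}=0$. This
proves the claim.

Lemma~\ref{lem:linear} also gives $Q_H(\alpha',\alpha')\le0$. Every term on
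the right of
\[
  0=T(\alpha',\alpha',L)
   =Q_H(\alpha',\alpha')+\sum_re_rQ_{E_r}(\alpha',\alpha')
\]
therefore vanishes. As in (a), $\alpha'$ is in the radical of $Q_H$.
\end{proof}

\section{Canonical curves and nonvanishing of Hodge weights}
\label{sec:canonical}

Throughout this section $g\ge2$.

\subsection{A maximal rank statement for quadrics}

A \emph{shifted diagram of order $g$} is a set $\nu$ of pairs $(i,j)$,
$1\le i\le j\le g$, that is closed downwards among such pairs for the
coordinatewise order.

\begin{proposition}\label{prop:quadrics}
Let $\nu$ be a shifted diagram of order $g$ with $3g-3$ elements. There are a
smooth curve $C$ of genus $g$ and a basis $\varphi_1,\ldots,\varphi_g$ of
$H^0(K_C)$ such that the products $\varphi_i\varphi_j$, $(i,j)\in\nu$, form a
basis of $H^0(2K_C)$.
\end{proposition}

\begin{proof}
For $g=2$ this is the isomorphism $\mathrm{Sym}^2H^0(K_C)\simeq H^0(2K_C)$.
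Let $g\ge3$. At most three pairs of $\nu$ have $j=g$: otherwise
$(4,g)\in\nu$, so $g\ge4$ and $|\nu|\ge4g-6>3g-3$. Remove these pairs, and
then maximal elements, to obtain a diagram $\nu'\subset\nu$ of order $g-1$
with $3g-6$ elements. Let $C'$ and $\varphi_1,\ldots,\varphi_{g-1}$ be given
by induction for $\nu'$. We regard
$\varphi=(\varphi_1,\ldots,\varphi_{g-1},0)$ as a $\CC^g$-valued differential.

Let $W$ be the space of quadratic forms on $\CC^g$ spanned by the $x_ix_j$
with $(i,j)\in\nu$. The subspace $W_0=\{Q\in W:Q(\varphi)=0\}$ has dimension
three. Write $Q(\cdot,\cdot)$ for the bilinear form of $Q$.

We claim that $Q\mapsto Q(v,\cdot)$ is injective on $W_0$ for general
$v\in\CC^g$. If not, a basis $Q_1,Q_2,Q_3$ of $W_0$ is algebraically
dependent, by the Jacobian criterion. The image of
$(Q_1:Q_2:Q_3):\PP^{g-1}\dashrightarrow\PP^2$ is then a curve of degree at
least two, which is rational by L\"uroth's theorem. Factoring through its
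normalization gives $Q_i=c\,\chi_i(f,h)$. Here $f,h$ are coprime forms of the
same positive degree, and the $\chi_i$ are binary forms of degree at least two
without a common zero. The $\chi_i(f,h)$ have no common factor, so $c$ is a
polynomial. Comparing degrees, $f,h$ are independent linear forms and
$W_0=\langle f^2,fh,h^2\rangle$. Thus $f(\varphi)=h(\varphi)=0$. But the only
linear forms vanishing on $\varphi$ are the multiples of $x_g$. This
contradiction proves the claim.

Fix such a $v$, with $v_g\ne0$ and with $Q\mapsto Q(v)$ nonzero on $W_0$. The
vector $v$ and the values $\varphi(x)$, $x\in C'$, taken in local frames, span
$\CC^g$. By the claim there are distinct points $x,y\in C'$ for which the
functionals
\begin{equation}\label{eq:functionals}
  Q\mapsto Q(v),\qquad Q\mapsto Q(v,\varphi(x)),\qquad
  Q\mapsto Q(v,\varphi(y))
\end{equation}
form a basis of $W_0^*$. Their common kernel $W_1\subset W$ is a complement
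of $W_0$.

Let $\theta$ be a differential on $C'$ with simple poles at $x,y$ and no other
poles. For $\epsilon\ne0$, the components of $\varphi+\epsilon\theta v$ form a
basis of $H^0(\omega_{C_0})$, where $C_0=C'/(x\sim y)$ is stable of genus $g$.
Suppose that $Q\in W$ satisfies
\[
  0=Q(\varphi+\epsilon\theta v)
   =Q(\varphi)+2\epsilon\theta\,Q(v,\varphi)+\epsilon^2\theta^2Q(v).
\]
The double poles show that the first functional in \eqref{eq:functionals}
vanishes on $Q$. The simple poles then show that the other two vanish, so
$Q\in W_1$. On $W_1$ the map $Q\mapsto Q(\varphi+\epsilon\theta v)$ is
injective for $\epsilon=0$, hence for small $\epsilon$. So for small
$\epsilon\ne0$ it is injective on $W$.

This proves the assertion for $C_0$. In a smoothing of $C_0$, the direct
images of $\omega$ and $\omega^2$ are vector bundles that commute with base
change. The assertion therefore holds on nearby smooth fibers.
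\end{proof}

\subsection{Invariant forms and the period map}

We use two known results. The first is the multiplicity-free decomposition
\begin{equation}\label{eq:kostant}
  \textstyle\bigwedge^r(\mathrm{Sym}^2V)=\bigoplus_{|\nu|=r}V_\nu
  \qquad(\dim V=g)
\end{equation}
into irreducible $\mathrm{GL}(V)$-modules indexed by shifted diagrams of order
$g$. For any basis $e_1,\ldots,e_g$, the module $V_\nu$ is generated by the
highest weight vector $\bigwedge_{(i,j)\in\nu}e_ie_j$; see \cite{Kostant61}
and \cite[Section 4.4]{Howe}.

The second is that the Chern numbers of $\EE$ on $\Mbar_g$ are the integrals
over $\mathcal M_g$ of the corresponding polynomials in the Chern forms of the
Hodge metric. This is \cite[Theorems 5.1 and 5.20]{Kollar}, applied on a smooth
projective cover with normal crossing boundary; compare \cite{Mumford77}.

The analysis of the invariant form below follows Kostant's description of the
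forms representing Schubert classes \cite{Kostant63}.

\begin{proposition}\label{prop:nonvanishing}
Let $\Lambda$ be a good Hodge weight and $e=3g-3-\deg\Lambda$. Then
\[
  \int_{\Mbar_g}\Lambda\lambda_1^e>0.
\]
\end{proposition}

\begin{proof}
Put $r=3g-3$, and note that $r\le g(g+1)/2=\dim\LG$. Since $\lambda_1$ is
ample on $\LG$, the class $\Lambda\lambda_1^e$ is represented there by a
nonzero effective cycle. Let $\Xi$ be the corresponding polynomial in the
Chern forms of $S^\vee$ for the standard metric. It is invariant under the
compact symplectic group. Invariant forms on a compact symmetric space are
determined by their cohomology classes, so $\Xi$ is the group average of the
integration current of that cycle. Hence $\Xi$ is nonzero, and nonnegative on
every complex $r$-plane.

At a point $V\in\LG$ the cotangent space is $\mathrm{Sym}^2V$. There $\Xi$ is
a $\mathrm U(V)$-invariant Hermitian form on the dual of \eqref{eq:kostant}.
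By Schur's lemma,
\[
  \Xi(\tau,\tau)=\sum_{|\nu|=r}c_\nu\|\tau_\nu\|^2,
\]
where $\tau_\nu$ is the restriction of the functional $\tau$ to $V_\nu$. Each
$V_\nu^*$ contains a nonzero decomposable vector, so every $c_\nu\ge0$. At
least one $c_\nu$ is positive.

At the base point of the Siegel space inside $\LG$, the curvature of the Hodge
metric is the negative of the curvature of $S$. The Chern forms of $\EE$ thus
agree there with those of $S^\vee$, as in Hirzebruch's proportionality
principle \cite{Mumford77}. At a curve $C$, with $V=H^0(K_C)$, the
codifferential of the period map is the multiplication map
$\mathrm{Sym}^2V\to H^0(2K_C)$. The form representing $\Lambda\lambda_1^e$ on
$\mathcal M_g$ therefore has density $\sum_\nu c_\nu\|\tau_\nu\|^2$ at $C$,
where $\tau$ is the $r$th exterior power of that map.

This density is nonnegative everywhere. Choose $\nu$ with $c_\nu>0$. At the
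curve of Proposition~\ref{prop:quadrics} we have
$\tau(\bigwedge_{(i,j)\in\nu}\varphi_i\varphi_j)\ne0$, so the density is
positive there. Its integral is therefore positive.
\end{proof}

\section{Strict log-concavity with a Hodge weight}
\label{sec:logconcave}

\subsection{Lifting kappa classes and comparing factors}

Put $N=n+m$ and $Y=\Mbar_{g,N}$. For $1\le i\le N$, let $\pi_i:Y\to X_i$
forget all markings outside $\{1,\ldots,n\}\cup\{i\}$, and put
$z_i=\pi_i^*\psi_i$. The space $Y$ maps birationally to the $m$th fiber power
of the universal curve over $X$. The lifting formula
\cite[Proposition 5.2]{LX26} therefore reads
\begin{equation}\label{eq:lift}
  \int_X\Lambda\prod_{i=1}^n\psi_i^{d_i}\prod_{j=1}^m\kappa_{a_j}
  =\int_Y\Lambda\prod_{i=1}^nz_i^{d_i}\prod_{j=1}^mz_{n+j}^{a_j+1},
\end{equation}
for any class $\Lambda$ on $X$ and all $a_j\ge0$.

We say that a class is \emph{of type $i$} if it is $z_i$ or the pullback of an
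ample rational class on $X_i$. The next lemma is a version of Arakelov's
classical Wronskian argument.

\begin{lemma}[Comparison of factors]\label{lem:compare}
Let $Z\subset Y$ be irreducible, closed, and not contained in the boundary.
Let $L$ be of type $i$, and let $L'$ be the pullback of a nef rational class
on $X_i$. There is $\epsilon>0$ such that
$\int_ZL\,\Gamma\ge\epsilon\int_ZL'\,\Gamma$ for every nef product $\Gamma$.
\end{lemma}

\begin{proof}
If $L$ comes from an ample class, then $L-\epsilon L'$ is nef for small
$\epsilon$. So let $L=z_i$. Take a smooth projective variety $Z'$, generically
finite over $Z$, and pull back the universal curve of $X_i$ to
$f:\mathcal C\to Z'$. Let $\sigma$ be its $i$th section and $\omega_{\log}$ its
logarithmic dualizing sheaf. Put
$\mathcal F_r=f_*\bigl(\omega_{\log}^2(-r\sigma)\bigr)$.

The bundle $\mathcal F_0$ has rank at least two. By
Grothendieck--Riemann--Roch, its first Chern class is the pullback of the
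class $\kappa_1+\lambda_1$ of $X_i$. This class is ample, because $\kappa_1$
is ample \cite[Chapter XIV]{ACG} and $\lambda_1$ is nef. The generic fiber of
$f$ is smooth, so $\mathcal F_r=0$ for large $r$. Each nonzero quotient
$\mathcal F_r/\mathcal F_{r+1}$ embeds in the line bundle
$\sigma^*\omega_{\log}^2(-r\sigma)$, whose class is $rz_i$. Adding first Chern
classes, we find an integer $w>0$ such that
$wz_i-\pi_i^*(\kappa_1+\lambda_1)$ is effective on $Z'$.
Theorem~\ref{thm:RT}(a) now reduces the assertion to the ample case.
\end{proof}

As a first consequence, every top-degree monomial in psi and kappa classes
has positive integral, in every genus. Indeed, in \eqref{eq:lift} keep one
factor $z_i$ for each $i>n$, and replace all other factors by the class
$\kappa_1$ of $X$. The result is $\kappa_0^m\int_X\kappa_1^D>0$.

For the rest of this section let $g\ge2$, let $\Lambda$ be a good Hodge
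weight, and put $e=3g-3-\deg\Lambda$. A \emph{standard product} is a product
$\Pi=L_1\cdots L_r$ in which $L_t$ is of some type $i_t$, and every $i>n$
occurs among the $i_t$.

Let $\omega_l$ be the pullback to $Y$ of the psi class of
$\Mbar_{g,\{l\}}$. For $i\ne j$, let $F_{ij}$ be a general fiber of the map
forgetting the markings $i$ and $j$. It is the blow-up of $C\times C$ at
$N-2$ points of the diagonal, where $C$ is smooth of genus $g$. On the target
of this flat map, the class $\Lambda\lambda_1^e\prod_{l\ne i,j}\omega_l$ has
degree $(2g-2)^{N-2}\int_{\Mbar_g}\Lambda\lambda_1^e$. By
Proposition~\ref{prop:nonvanishing}, we have numerically on $Y$
\begin{equation}\label{eq:fiber}
  \Lambda\lambda_1^e\prod_{l\ne i,j}\omega_l=c\,[F_{ij}],\qquad c>0.
\end{equation}

\begin{lemma}\label{lem:standard}
Let $\Pi$ be a standard product with $r$ factors.
\begin{enumerate}[label=\textup{(\alph*)}]
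\item If $r=e+N$, then $\int_Y\Lambda\Pi>0$.
\item Let $r=e+N-2$. If $E$ is a prime divisor not contained in the boundary
and $\int_E\Lambda\Pi M=0$ for an ample rational class $M$, then $E$ is
disjoint from the general $F_{ij}$ for all $i\ne j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Any list of $r$ classes made up of copies of $\lambda_1$ and distinct classes
$\omega_l$ can be ordered so that its $t$th entry is pulled back from
$X_{i_t}$. To do so, place each $\omega_l$ with $l>n$ in a position of type
$l$. The remaining classes come from $X$ and may go anywhere.

For (a), repeated use of Lemma~\ref{lem:compare} bounds the integral below by
a positive multiple of
\[
  \int_Y\Lambda\lambda_1^e\omega_1\cdots\omega_N
  =(2g-2)^N\int_{\Mbar_g}\Lambda\lambda_1^e>0.
\]
For (b), the same lemma with $Z=E$, together with \eqref{eq:fiber}, gives
$E\cdot M\cdot F_{ij}=0$. The restriction of $E$ to a general $F_{ij}$ is thus
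an effective divisor of degree zero, so it is empty.
\end{proof}

\subsection{The radical of the intersection form}

\begin{proposition}\label{prop:radical}
Let $N\ge2$, and let $\Pi$ be a standard product of $e+N-2$ classes $z_i$.
If $\alpha=\sum_ic_iz_i$ satisfies $\int_Y\alpha\beta\Lambda\Pi=0$ for all
$\beta\in N^1(Y)$, then every $c_i$ is zero.
\end{proposition}

\begin{proof}
\emph{Step 1: passing to ample factors.}
The class $\psi_i$ is nef and has positive top power on $X_i$. By Kodaira's
lemma it is the sum of an ample and an effective rational class. Apply
Lemma~\ref{lem:replace}(b) to the factors of $\Pi$ one at a time, with
$\Gamma$ equal to $\Lambda$ times the other current factors. The hypothesis
$T(L,L,H)>0$ holds at each step by Lemma~\ref{lem:standard}(a). By
Lemma~\ref{lem:standard}(b), each correcting divisor either lies in the
boundary or misses all the general $F_{ij}$.

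We obtain $\alpha'=\alpha+\delta+E$, where $\delta$ is a combination of
boundary divisors and $E$ restricts to zero on every $F_{ij}$, such that
\begin{equation}\label{eq:ample-kernel}
  \int_Y\alpha'\beta\,\Lambda\prod_t\pi_{i_t}^*H_t=0
  \qquad\text{for all }\beta\in N^1(Y),
\end{equation}
for certain ample rational classes $H_t$ on $X_{i_t}$.

\emph{Step 2: passing to arbitrary factors.}
Let $H_t'$ be another ample rational class on $X_{i_t}$. For small rational
$\epsilon>0$, the class $H_t-\epsilon H_t'$ is ample. By
Lemmas~\ref{lem:replace}(a) and \ref{lem:standard}(a), we may replace $H_t$ by
$H'_t$ in \eqref{eq:ample-kernel} without changing $\alpha'$. Doing this for
each $t$ and using multilinearity, we get \eqref{eq:ample-kernel} for
arbitrary divisor classes $H_t$. Choose them as in the proof of
Lemma~\ref{lem:standard}(b). Then \eqref{eq:fiber} gives
\begin{equation}\label{eq:on-fiber}
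  \alpha'\cdot\beta\cdot F_{ij}=0
  \qquad\text{for all }\beta\text{ and all }i\ne j.
\end{equation}

\emph{Step 3: computing on $C\times C$.}
The difference $z_l-\omega_l$ is supported on the boundary. Let $\delta_{ij}$
be the divisor of rational tails carrying exactly the markings $i,j$. We can
write
\[
  \alpha'=\sum_lc_l\omega_l+\sum_{i<j}x_{ij}\delta_{ij}+\delta'+E,
\]
where $\delta'$ involves only the other boundary divisors. Put
$x_{ji}=x_{ij}$. Restrict to $F_{ij}$ and push forward to $C\times C$. The
restriction of $\delta'$ is supported on the exceptional curves, so the
resulting numerical class is
\begin{equation}\label{eq:surface}
  \Bigl((2g-2)c_i+\sum_{l\ne i,j}x_{il}\Bigr)f_1
  +\Bigl((2g-2)c_j+\sum_{l\ne i,j}x_{jl}\Bigr)f_2+x_{ij}\Delta .
\end{equation}
Here $f_1,f_2$ are fibers of the two projections and $\Delta$ is the diagonal.

The pullbacks of $f_1,f_2,\Delta$ to $F_{ij}$ are, numerically, restrictions
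of classes pulled back from $\Mbar_{g,\{i,j\}}$. By \eqref{eq:on-fiber}, the
class \eqref{eq:surface} is orthogonal to all three. Their intersection matrix
has determinant
\[
  \det\begin{pmatrix}0&1&1\\1&0&1\\1&1&2-2g\end{pmatrix}=2g\ne0,
\]
so the three coefficients in \eqref{eq:surface} vanish. As this holds for
every pair, all $x_{ij}$ are zero. Then $(2g-2)c_i=0$ for every $i$.
\end{proof}

For $\Lambda=1$, the following corollary is contained in
\cite[Theorem C]{Hashemi}.

\begin{corollary}[Strict log-concavity]\label{cor:logconcave}
Let $g\ge2$ and let $\Lambda$ be a good Hodge weight. In \eqref{eq:lift}, fix
all but two of the indices $d_1,\ldots,d_n,a_1,\ldots,a_m$. Let $I_r$,
$0\le r\le s$, be the integral when those two are $r$ and $s-r$. Then every
$I_r$ is positive, and
\[
  I_r^2>I_{r-1}I_{r+1}\qquad(0<r<s).
\]
\end{corollary}

\begin{proof}
Positivity is Lemma~\ref{lem:standard}(a). Let $z_i,z_j$ carry the two
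indices. Let $\Pi$ be the product of the classes $z_l$ in \eqref{eq:lift} when
these indices are $r-1$ and $s-r-1$; it is standard. The form
$Q(\alpha,\beta)=\int_Y\alpha\beta\Lambda\Pi$ satisfies
\[
  Q(z_i,z_i)=I_{r+1},\qquad Q(z_i,z_j)=I_r,\qquad Q(z_j,z_j)=I_{r-1}.
\]
The vector $\alpha=z_i-(I_r/I_{r-1})z_j$ is orthogonal to $z_j$. It is not in
the radical, by Proposition~\ref{prop:radical}. Lemma~\ref{lem:linear} gives
$0>Q(\alpha,\alpha)=I_{r+1}-I_r^2/I_{r-1}$.
\end{proof}

\section{A positive recursion for the balancing defect}
\label{sec:virasoro}

Induction on the Virasoro constraints has been used to bound psi integrals in
\cite{DGZZ,Aggarwal}. Here we apply it to a weighted difference of two
integrals.

\subsection{The constraints with kappa insertions}

Put
\[
  G=\sum_{2g-2+n>0}\frac{\hbar^{2g-2+n}}{n!}\int_{\Mbar_{g,n}}
   \exp\Bigl(\sum_{a\ge1}y_a\kappa_a\Bigr)
   \prod_{i=1}^n\Bigl(\sum_{d\ge0}t_d\psi_i^d\Bigr)
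   \ \in\ \QQ[t,y][[\hbar]].
\]
We write $A\succeq B$ if $A-B$ has nonnegative coefficients. Thus
$G\succeq0$. Let $\partial_d=\partial/\partial t_d$,
$\nabla_d=(2d+1)!!\,\partial_d$, $\nabla_{-1}=0$ and $(-1)!!=1$. Define
polynomials $\gamma_k$ in $y$ and series $B_c$, for integers $c\ge0$, by
\[
  \sum_{k\ge0}\gamma_ku^k=\exp\Bigl(-\sum_{a\ge1}y_au^a\Bigr),\qquad
  B_c(u)=\sum_{k\ge0}\frac{(2c+1)!!}{(2c+2k+1)!!}\gamma_ku^k .
\]
By \cite{KMZ,MZ}, $G$ is obtained from $G|_{y=0}$ by the substitution
\begin{equation}\label{eq:shift}
  t_{k+1}\longmapsto t_{k+1}-\gamma_k/\hbar\qquad(k\ge1).
\end{equation}
The Virasoro form \cite{DVV} of the Witten--Kontsevich theorem
\cite{Witten,Kontsevich} then becomes the recursion of Liu and Xu
\cite{LX09}: for $d\ge0$,
\begin{multline}\label{eq:virasoro}
 \frac1\hbar\sum_{k\ge0}\frac{\gamma_k\nabla_{d+k}G}{(2k+1)!!}
 =\sum_{j\ge0}\frac{t_j\nabla_{d+j-1}G}{(2j-1)!!}
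  +\frac12\sum_{i+j=d-2}(\nabla_i\nabla_jG+\nabla_iG\,\nabla_jG)\\
  +\delta_{d,0}\frac{t_0^2}{2}+\frac{\delta_{d,1}}8 .
\end{multline}
The next lemma controls the signs that arise in inverting the left side.

\begin{lemma}\label{lem:kernel}
For every $c\ge0$,
\[
  \frac{B_c}{B_0}\succeq1,\qquad
  \frac1{B_0}\succeq1+\sum_{a\ge1}\frac{y_au^a}{(2a+1)!!}.
\]
\end{lemma}

\begin{proof}
Put $\Phi_c=-\log B_c=\sum_{k\ge1}\Phi_{c,k}u^k$ and
$w_{c,k}=(2c+2k+1)!!/(2c+1)!!$. Comparing coefficients gives
$B_c=B_{c+1}+2uB_{c+1}'/(2c+3)$, and hence
\begin{equation}\label{eq:Phi}
  \Phi_c=\Phi_{c+1}
   +\sum_{l\ge1}\frac1l\Bigl(\frac{2u\Phi_{c+1}'}{2c+3}\Bigr)^l .
\end{equation}
We show by induction on $k$ that $w_{c,k}\Phi_{c,k}\succeq y_k$ for all $c$.
By the induction hypothesis, the terms with $l\ge2$ in \eqref{eq:Phi}
contribute nonnegatively to the coefficient of $u^k$. Since
$1+2k/(2c+3)=w_{c+1,k}/w_{c,k}$, we get
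\[
  w_{c,k}\Phi_{c,k}\succeq w_{c+1,k}\Phi_{c+1,k}.
\]
As $c\to\infty$ we have $w_{c,k}\sim(2c)^k$, and $B_c(2cu)$ tends
coefficientwise to $\exp(-\sum_ay_au^a)$. So this decreasing sequence has
limit $y_k$, which completes the induction.

Now \eqref{eq:Phi} gives $\Phi_0\succeq\Phi_c$. The lemma follows from
$B_c/B_0=e^{\Phi_0-\Phi_c}$ and $1/B_0=e^{\Phi_0}$.
\end{proof}

\subsection{The linear system}

Consider sequences $U=(U_d)_{d\ge-1}$ in $\QQ[t,y][[\hbar]]$ that tend to
zero $\hbar$-adically. For $d\ge0$ put
\[
  R_d(U)=\sum_{j\ge0}\frac{t_jU_{d+j-1}}{(2j-1)!!}
   +\sum_{i=0}^{d-1}\Bigl(\frac12\nabla_iU_{d-2-i}
                        +(\nabla_iG)\,U_{d-2-i}\Bigr).
\]
We call $U$ a \emph{solution} if
\begin{equation}\label{eq:system}
  \sum_{k\ge0}\frac{\gamma_kU_{d+k}}{(2k+1)!!}=\hbar R_d(U)\qquad(d\ge0).
\end{equation}
This condition is linear over $\QQ[y]$.

\begin{lemma}[Cancellation]\label{lem:cancel}
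For each $r\ge0$, the sequence
\[
  U_d^{(r)}=\nabla_{d+1}\partial_rG-(2r+1)\nabla_d\partial_{r+1}G
\]
is a solution, with $U^{(r)}_{-1}=\partial_0\partial_rG$.
\end{lemma}

\begin{proof}
Apply $\partial_r$ to equation \eqref{eq:virasoro} with index $d+1$. Apply
$(2r+1)\partial_{r+1}$ to the equation with index $d$, and subtract.
Differentiating the explicit factors $t_j$ produces
$\nabla_{d+r}G/(2r-1)!!$ in both equations, and these two terms cancel. The
Kronecker terms contribute nothing. The remaining terms combine to
\eqref{eq:system}; for those involving $U_{-1}$, use $\nabla_{-1}=0$.
\end{proof}

\begin{proposition}[Positivity of solutions]\label{prop:positive}
Let $U$ be a solution with $U_{-1}\succeq0$, and write $R_d=R_d(U)$. For all
$c,d\ge0$ we have $R_d\succeq0$ and
\begin{gather}
  U_d\succeq\hbar R_d+\hbar\sum_{a\ge1}\frac{y_aR_{d+a}}{(2a+1)!!},
  \label{eq:U-bound}\\
  \sum_{l\ge0}\frac{\gamma_lU_{c+l}}{(2c+2l+1)!!}
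   \succeq\frac{\hbar R_c}{(2c+1)!!}.\label{eq:K-bound}
\end{gather}
Moreover,
\begin{equation}\label{eq:R-bound}
  R_d\succeq\hbar^dt_0^{d+1}U_{-1}\quad(d\ge0),\qquad
  R_d\succeq\tfrac12\nabla_{d-1}U_{-1}\quad(d\ge1).
\end{equation}
\end{proposition}

\begin{proof}
Let $u$ act on sequences indexed by $d\ge0$ as the shift $d\mapsto d+1$. Then
\eqref{eq:system} reads $B_0(u)U=\hbar R$. Hence
\[
  U=\hbar\,B_0(u)^{-1}R,\qquad B_c(u)U=\hbar\,\frac{B_c(u)}{B_0(u)}R.
\]
If every $U_d$ has nonnegative coefficients modulo $\hbar^l$, so does every
$R_d$. By the first formula and Lemma~\ref{lem:kernel}, every $U_d$ then has
nonnegative coefficients modulo $\hbar^{l+1}$. Induction from $l=0$ gives
$U_d,R_d\succeq0$. The two formulas and Lemma~\ref{lem:kernel} now give
\eqref{eq:U-bound} and \eqref{eq:K-bound}.

For the first bound in \eqref{eq:R-bound}, alternate $R_d\succeq t_0U_{d-1}$
with $U_d\succeq\hbar R_d$. For the second, keep only the derivative term with
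$i=d-1$ in $R_d$.
\end{proof}

\section{Proof of the main theorems}
\label{sec:proof}

We first prove Theorem~\ref{thm:factor}. In the next two subsections there are
no Hodge insertions. We use repeatedly that top-degree monomials in psi and
kappa classes have positive integrals.

\subsection{The psi factor}

Take $U=U^{(q-1)}$. Then
\[
  U_p=(2p+1)!!\,\bigl((2p+3)\partial_{p+1}\partial_{q-1}G
                    -(2q-1)\partial_p\partial_qG\bigr).
\]
Let $w$ be the coefficient of
$\hbar^{2g-2+n}\prod_{i\ge3}t_{d_i}\prod_jy_{a_j}$ in $U_p$. It is a positive
multiple of the right side minus the left side of \eqref{eq:psi-factor}. By
Lemma~\ref{lem:cancel} and Proposition~\ref{prop:positive}, $w\ge0$.

In each case of the following table, \eqref{eq:U-bound}, \eqref{eq:R-bound}
and the definition of $R_0$ show that $U_p$ dominates a positive multiple of
the series in the middle column. The contribution of that series to $w$ is a
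positive multiple of a top-degree integral over the space on the right.
\[
\begin{array}{lll}
 \text{case}&\text{series}&\text{space}\\[2pt]\hline\\[-9pt]
 g=0&(\hbar t_0)^{p+1}\partial_0\partial_{q-1}G&\Mbar_{0,n-p-1}\\[2pt]
 g\ge1,\ p\ge1&\hbar\,\partial_{p-1}\partial_0\partial_{q-1}G
   &\Mbar_{g-1,n+1}\\[2pt]
 g\ge1,\ p=0,\ m\ge1
   &\hbar y_{a_1}\partial_{a_1-1}\partial_0\partial_{q-1}G
   &\Mbar_{g-1,n+1}\\[2pt]
 g\ge1,\ p=0,\ \text{some }d_i=0&\hbar t_0\partial_0\partial_{q-1}G
   &\Mbar_{g,n-1}\\[2pt]
 g\ge1,\ p=0,\ \text{some }d_i\ge2\quad
   &\hbar^2t_{d_i}\partial_{d_i-2}\partial_0\partial_{q-1}G\quad
   &\Mbar_{g-1,n}
\end{array}
\]
In the first row, $\sum_{i\ge3}d_i\le n-3-p-q$, so at least $p+q+1$ of these
exponents are zero and the required factors $t_0$ are present. All five spaces
are stable. Thus $w>0$ in these cases.

There remains $g\ge1$, $p=0$ and $P_\psi=\psi_3\cdots\psi_n$, which forces
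$q=3g-1$. The dilaton equation removes $P_\psi$ from both sides with the same
factor. The string and dilaton equations give
\[
  \int_{\Mbar_{g,2}}\psi_1\psi_2^{3g-2}
  =(2g-1)\int_{\Mbar_{g,1}}\psi_1^{3g-2}
  =(2g-1)\int_{\Mbar_{g,2}}\psi_2^{3g-1}.
\]
Since $3/(2q-1)=1/(2g-1)$, equality holds in \eqref{eq:psi-factor}.

\subsection{The kappa factor}

For $a\ge0$ put $K_a=\sum_k\gamma_k\partial_{a+1+k}$. By \eqref{eq:shift},
$K_aG=\hbar\,\partial G/\partial y_a$ for $a\ge1$. For a series $A$, let $[A]$
be the coefficient of $\hbar^{2g+n}$ in
$\prod_i\partial_{d_i}\prod_j(\partial/\partial y_{a_j})A$ at $t=y=0$. Then
\begin{equation}\label{eq:KK}
  [K_aK_bG]=\int_X(\kappa_a\kappa_b+\kappa_{a+b})P\qquad(a,b\ge0).
\end{equation}
Indeed, $K_b$ inserts $\psi^{b+1}\exp(-\sum_cy_c\psi^c)$ at an extra marking.
For the map $\pi$ forgetting it, $\kappa_c-\psi^c=\pi^*\kappa_c$ and
$\psi\psi_i=\psi\,\pi^*\psi_i$ \cite{AC}. So this insertion pushes forward to
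$\kappa_b$. On forgetting the other extra marking, the relation
$\kappa_b=\pi^*\kappa_b+\psi^b$ gives the two terms of \eqref{eq:KK}.

Take the solution $U=\sum_k\gamma_kU^{(q+k)}$. Since $q\ge2$, it satisfies
\[
  U_{-1}=\partial_0K_{q-1}G
        =\hbar\,\partial_0\frac{\partial G}{\partial y_{q-1}}\succeq0.
\]
Let $W$ be the left side of \eqref{eq:K-bound} for $c=p+1$. Explicitly,
\[
  W=\sum_{k,l\ge0}\gamma_k\gamma_l\bigl((2p+2l+5)\partial_{p+2+l}\partial_{q+k}
       -(2q+2k+1)\partial_{p+1+l}\partial_{q+1+k}\bigr)G.
\]
We claim that $[W]>0$. For $g\ge1$, combine \eqref{eq:K-bound} with the second
bound in \eqref{eq:R-bound}; this gives a positive integral over
$\Mbar_{g-1,n+2}$. For $g=0$, at least $p+q+3$ of the $d_i$ are zero, and the
first bound gives a positive integral over $\Mbar_{0,n-p-1}$.

The identity $k\gamma_k=-\sum_aay_a\gamma_{k-a}$ rewrites $W$ as
\[
  \Bigl((2p+5)K_{p+1}K_{q-1}-(2q+1)K_pK_q
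   -2\sum_{a\ge1}ay_a(K_{p+1+a}K_{q-1}-K_pK_{q+a})\Bigr)G.
\]
Let $P_j$ be $P$ with the factor $\kappa_{a_j}$ omitted. By \eqref{eq:KK},
\begin{multline}\label{eq:defect}
 \int_X\bigl((2p+5)\kappa_{p+1}\kappa_{q-1}-(2q+1)\kappa_p\kappa_q\bigr)P
 =[W]+2(q-p-2)\int_X\kappa_{p+q}P\\
  +2\sum_{j=1}^ma_j\int_X
   (\kappa_{p+1+a_j}\kappa_{q-1}-\kappa_p\kappa_{q+a_j})P_j .
\end{multline}
Both $p+1+a_j$ and $q-1$ exceed $p$, so this unordered pair is reached from
$(p,q+a_j)$ by balancing moves. The last sum is therefore nonnegative by
\eqref{eq:kappa}. The middle term is nonnegative and $[W]>0$. This proves
\eqref{eq:kappa-factor}.

\subsection{The top Hodge class and optimality}

Let $g\ge1$. The $\lambda_g$ formula \cite{FP} says that
$\int_X\lambda_g\prod_i\psi_i^{d_i}=c_g\binom{2g-3+n}{d_1,\ldots,d_n}$, where
$c_g>0$ depends only on $g$. The multinomial coefficient is the integral of
the same psi monomial over $\Mbar_{0,n+2g}$. Kappa monomials are converted to
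psi monomials at extra markings by a formula independent of the genus
\cite{KMZ}, and $\kappa_0$ has the same value on both spaces. Hence
\[
  \int_X\lambda_gP_0=c_g\int_{\Mbar_{0,n+2g}}P_0
\]
for every monomial $P_0$ in psi and kappa classes. With the insertion
$\lambda_g$, both inequalities thus reduce to genus zero, where they are
strict.

For optimality we use Aggarwal's theorem \cite{Aggarwal}: for fixed $n$, as
$g\to\infty$,
\[
  \int_{\Mbar_{g,n}}\prod_i\psi_i^{d_i}\sim
  \frac{(6g+2n-5)!!}{24^g\,g!\,\prod_i(2d_i+1)!!}
\]
uniformly in the exponents. Fix $p,q$. For $n=3$ and $P_\psi$ a power of
$\psi_3$, the ratio of the two integrals in \eqref{eq:psi} tends to
$(2p+3)/(2q+1)$. For $n=1$ and $P=\psi_1^d$, we have
\[
  \int_X\kappa_p\kappa_q\psi_1^d
  =\int_{\Mbar_{g,3}}\psi_1^d\psi_2^{p+1}\psi_3^{q+1}
   -\int_{\Mbar_{g,2}}\psi_1^d\psi_2^{p+q+1}.
\]
The second term is $O(1/g)$ times the first. So the ratio in \eqref{eq:kappa}
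tends to $(2p+5)/(2q+3)$. Theorem~\ref{thm:factor} is proved.\hfill$\square$

\subsection{Schur classes and strict lambda balancing}

Let $g\ge2$. By \eqref{eq:lift} and Lemma~\ref{lem:standard}(a), a good Hodge
weight has positive integral against every monomial in psi and kappa classes
of complementary degree. Any other Hodge weight vanishes on $X$: either it is
zero in $\mathcal R_g$, or it is pulled back from $\Mbar_g$ and has degree
greater than $3g-3$. With Lemma~\ref{lem:staircase}, this proves
Theorem~\ref{thm:schur}.

If the right side of \eqref{eq:lambda} is admissible, then
$s_{(q-1,p+1)}\prod_t\lambda_{b_t}$ is good by Lemma~\ref{lem:pieri}. In view
of \eqref{eq:two-row}, inequality \eqref{eq:lambda} is strict. For $g\le1$ the
right side is never admissible, since it has at least two positive Hodge
indices. This proves Theorem~\ref{thm:main}(iii).

\subsection{Strict psi and kappa balancing}

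Let $g\ge2$. The weight $\prod_t\lambda_{b_t}$ is good by
Lemma~\ref{lem:pieri}. Apply Corollary~\ref{cor:logconcave} to the two
distinguished indices, with $s=p+q$. The ratios $I_{r+1}/I_r$ decrease
strictly, and $I_r=I_{s-r}$ by symmetry. Since $p<q-1$,
\[
  \frac{I_{p+1}}{I_p}>\frac{I_q}{I_{q-1}}=\frac{I_p}{I_{p+1}}.
\]
Hence $I_p<I_{p+1}$, so \eqref{eq:psi} and \eqref{eq:kappa} are strict.

Let $g\le1$. An admissible Hodge part is empty or equal to $\lambda_g$, so
Theorem~\ref{thm:factor} applies. Its factors are at most one, and the
integrals are positive. Thus \eqref{eq:kappa} is strict. Equality in
\eqref{eq:psi} holds exactly when $q=p+2$ and \eqref{eq:psi-factor} is an
equality. This means $p=0$, $q=2=3g-1$ and $P_\psi=\psi_3\cdots\psi_n$.
The proof of Theorem~\ref{thm:main} is complete.\hfill$\square$

\section{Further consequences and consistency checks}
\label{sec:consequences}

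\subsection{Strict majorization}

The following is the strict form of \cite[Corollary 8.2]{LX26}, extended to
lambda indices.

\begin{corollary}\label{cor:majorization}
In a top-degree monomial, vary a list of indices within one of the three
families and fix all other insertions. Let $I(\mathbf v)$ be the integral for
the list $\mathbf v$. Suppose that $\mathbf u$ majorizes $\mathbf v$, that
$\mathbf u$ is not a permutation of $\mathbf v$, and that $I(\mathbf v)>0$.
Then $I(\mathbf u)<I(\mathbf v)$, unless $g=1$ and the two monomials are
\[
  \psi_2^2\psi_3\cdots\psi_n\qquad\text{and}\qquad\psi_1\psi_2\cdots\psi_n,
\]
up to relabeling and factors $\kappa_0,\lambda_0$. Outside this case, a
positive maximum is attained only at balanced lists.
\end{corollary}

\begin{proof}
Up to order, $\mathbf v$ is reached from $\mathbf u$ by a nonempty chain of
moves $(p,q)\mapsto(p+1,q-1)$ with $q\ge p+2$. No move decreases the integral.
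The last move increases it unless it is the exception in
Theorem~\ref{thm:main}(i). In that event a preceding move, if there is one,
ends at an admissible monomial other than $\psi_1\cdots\psi_n$, and so is
strict.
\end{proof}

\subsection{Two checks in low genus}

On $\Mbar_2$, the integrals of $\kappa_3$, $\kappa_1\kappa_2$ and $\kappa_1^3$
are $1/1152$, $1/240$ and $43/2880$. Take $(p,q)=(0,2)$ and $P=\kappa_1$. The
left side of \eqref{eq:defect} is $95/2880$ and its last term is $14/2880$, so
$[W]=81/2880$. Independently, $B_1/B_0=1+\frac2{15}y_1u+\cdots$, and the
formula $B_1U=\hbar(B_1/B_0)R$ computes $[W]$ from genus-one integrals:
\[
  [W]=\frac13\Bigl(\frac{37}{576}+\frac2{15}\cdot\frac{29}{192}\Bigr)
     =\frac{81}{2880}.
\]

In genus three, Mumford's relation gives $\lambda_2^2=2\lambda_1\lambda_3$ and
$\lambda_3^2=0$. Therefore
\[
  s_{(2,2,2)}=\lambda_2^3-2\lambda_1\lambda_2\lambda_3+\lambda_3^2=0,
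  \qquad s_{(2,2)}\lambda_2=\lambda_1\lambda_2\lambda_3\ne0 .
\]
The first identity agrees with Theorem~\ref{thm:schur}, since
$(2,2,2)\not\subset(3,2,1)$. The second is the strictness of
\eqref{eq:lambda} on $\Mbar_3$ for $(p,q)=(1,3)$ and $P=\lambda_2$.

\subsection{What remains open}

Theorem~\ref{thm:factor} gives the exact best psi constant when $p=0$ and
$q\equiv2\pmod3$. For other pairs it places that constant between
$(2p+3)/(2q+1)$ and $(2p+3)/(2q-1)$; the upper bound is one when $q=p+2$.
We do not know whether \eqref{eq:psi-factor} and \eqref{eq:kappa-factor} hold
for every admissible Hodge insertion, and we prove no uniform factor for
\eqref{eq:lambda}.

\end{document}
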